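\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\title{Queen Squares of All Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two old questions about chess queens ask for Latin squares with restricted diagonals. Can the $n\times n$ board be colored with $n$ colors so that queens standing on the same color never attack each other? Can $n^2$ nonattacking queens be placed on the $n\times n\times n$ board? Linear constructions answer the first question when $\gcd(n,6)=1$ and the second when $\gcd(n,210)=1$.

We prove that both answers are yes for every sufficiently large $n$. More generally, for any finite set $\D$ of directions in $\Z^3$ and all large $n$, there is a Latin square of order $n$ in which no two triples lie on a line with direction in $\D$. The proof adapts the method of \textbf{improper trades} that Bartlett used to complete sparse partial Latin squares. We crop an algebraic solution of slightly larger order and repair the damage with signed sums of triples, whose negative terms are cancelled inside small subsquares.
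\end{abstract}

\chapter{Summary of Results}

This chapter states our results; definitions, history and proofs are in Chapter 2. The main theorem says that finitely many diagonal restrictions never prevent a large Latin square from existing.

\medskip\noindent\textbf{Theorem \ref{main}.} \emph{For every finite set $\D$ of directions there is an $n_0$ such that, for all $n\ge n_0$, the board $[n]^3$ contains a $\D$-configuration that meets every axis line exactly once.}

\medskip\noindent Taking the thirteen directions in which a queen moves gives two consequences.

\medskip\noindent\textbf{Corollary \ref{cube}.} \emph{For all large $n$, the maximum number of nonattacking queens on the $n\times n\times n$ board is $n^2$.}

\medskip\noindent\textbf{Corollary \ref{color}.} \emph{For all large $n$, the $n\times n$ queen graph has chromatic number $n$.}

\medskip\noindent Our $n_0$ is enormous. The results leave finitely many orders undecided, and they say nothing about orders within reach of a computer.

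\chapter{Queen Squares and Their Construction}

\section{Basic Definitions}

\begin{defn}
Write $[n]=\{0,\dots,n-1\}$. The \textbf{board} is $[n]^3$, and its elements are \textbf{cells}. A \textbf{direction} is a primitive vector of $\Z^3$, taken up to sign. The thirteen directions with entries in $\{0,\pm1\}$ are the \textbf{queen directions}.

A \textbf{line} in direction $v$ is a nonempty intersection of the board with a set $x+\Z v$. Lines in the directions $e_1,e_2,e_3$ are \textbf{axis lines}, and all others are \textbf{diagonals}. Those in a direction $e_i\pm e_j$ are \textbf{face diagonals}.
\end{defn}

\begin{defn}
A \textbf{$\D$-configuration} is a set of cells with at most one cell on each line whose direction is in $\D$. When $\D$ is the set of queen directions, a $\D$-configuration of size $n^2$ is a \textbf{queen square}.
\end{defn}

There are $n^2$ axis lines in each direction, so no larger set of nonattacking queens exists. A queen square meets each axis line once, and so it is the set of (row, column, symbol) triples of a Latin square. For example, the solutions of $x_1+2x_2+4x_3\equiv0 \pmod{11}$ form a queen square of order $11$.

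\begin{defn}
The \textbf{queen graph} $Q_n$ has vertex set $[n]^2$. Two vertices are adjacent if they share a row, a column, or a diagonal of slope $\pm1$.
\end{defn}

We also use the standard translation into tripartite graphs. The values of the $j$th coordinate form part $j$ of $K_{n,n,n}$. A cell is then a triangle, and an axis line is the edge joining its two fixed coordinates. We orient every edge from part $j$ to part $j+1 \pmod 3$.

\section{Queen Squares and Queen Graphs}

A row of $Q_n$ is a clique, so $\chi(Q_n)\ge n$. Equality says that the chessboard can be partitioned into $n$ solutions of the $n$-queens problem. Whether equality holds for all large $n$ is a long-standing question; see Chv\'atal \cite{Chv} and the survey of Bell and Stevens \cite{BS}. It fails for $n=2,3,4,6,8,9,10$, and it is expected to hold for all $n\ge11$. The earlier results known to us are these.
\begin{itemize}
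\item If $\gcd(n,6)=1$, then $\chi(Q_n)=n$, using translates of P\'olya's toroidal solution \cite{Pol}.
\item Computer searches give $\chi(Q_n)=n$ for $n=12$, $14$, $15$, $16$, $18$, $20$, $21$, $22$, $24$, $28$, $32$. A product construction extends this to their multiples by integers coprime to $6$ (Vasquez \cite{Vas}; Vasquez and Vimont \cite{VV}). These orders miss a set of positive density, which includes all multiples of $64$.
\item The three-dimensional problem goes back to McCarty \cite{McC}. Klarner \cite{Kla} constructed queen squares whenever $\gcd(n,210)=1$. We know of no construction for any other order $n>1$; see \cite{BS,Kun}.
\item The theorem of Pippenger and Spencer \cite{PS} gives the approximate statements: $\chi(Q_n)=(1+o(1))n$, and $(1-o(1))n^2$ queens fit in the cube.
\end{itemize}

Absorption has been successful for a \emph{single} arrangement of $n$ queens on a flat board, in the work of Luria and Simkin \cite{LS}, Bowtell and Keevash \cite{BK}, and Glock, Munh\'a Correia and Sudakov \cite{GMS}. Our problem asks for $n$ such arrangements that fit together exactly.

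\section{Proper and Improper Trades}

For a signed sum $X$ of cells, let $\partial X$ be the corresponding signed sum of axis lines; each cell contributes its three axis lines.

\begin{defn}
A \textbf{trade} on a set of cells removes some of its members and adds new cells with the same image under $\partial$. An \textbf{improper trade} may also subtract cells that are not present, leaving them with multiplicity $-1$.
\end{defn}

The smallest improper trade consists of the eight corners of a box, with alternating signs. Jacobson and Matthews \cite{JM} introduced it to generate random Latin squares. Bartlett \cite{Bar}, building on Chetwynd and H\"aggkvist \cite{CH}, turned it into a method of construction. One starts from a Latin square rich in small subsquares, makes the desired local change improperly, and then uses the subsquares to e\-lim\-i\-nate the negative entries. This can be repeated for as long as the disturbed cells remain sparse.

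We follow that plan. Three new difficulties arise.
\begin{enumerate}
\item The starting square must already obey the diagonal restrictions, and algebraic squares of this kind exist only for special orders. We take one of order $N=(1+o(1))n$ and crop it.
\item Every cell we add needs unoccupied diagonals. We randomize the two leading digits of the starting square, so that any bounded and suitably generic list of demands is met with positive probability.
\item Some diagonals cannot be spared. The plane $x_1=x_2$ contains $n$ face diagonals and must receive $n$ queens. Such planes need repairs of their own, which we carry out first.
\end{enumerate}

Several ingredients are borrowed. The product construction for toroidal solutions is P\'olya's \cite{Pol}, and the linear solutions are Klarner's \cite{Kla}. Breaking a leftover graph into cycles and absorbing them with extra triangles is Gustavsson's device \cite{Gus}, presented in \cite[Chapter 5]{Bar}. Cancelling a negative triangle inside the subsquare that it generates is an idea from Keevash's algebraic construction of designs \cite{Kee}. Exchanging queens along unused diagonals appears in \cite{LS,GMS}, and our use of the local lemma follows Alon \cite{Alo}.

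The argument has four steps.
\begin{enumerate}
\item We build the starting square and show that cropping it does little damage.
\item We describe four types of repair.
\item We show that, in a random starting square, every repair can be made in many ways.
\item We choose repairs that do not interfere with one another, in four rounds.
\end{enumerate}

\section{The Proof}

Enlarging $\D$ only strengthens the theorem, so we assume that $\D$ contains the queen directions. From now on, all lines have directions in $\D$. Constants in $O(\cdot)$ depend only on $\D$, and $n$ is large.

Let $\rho$ be the largest absolute value of an entry of a vector in $\D$, and put $R=2\rho^2$. Let $W$ be the set of nonzero integer vectors whose entries have absolute value at most $R$. It contains $\D$, and it contains the cross product of any two distinct directions in $\D$. The vector
\[
c=\bigl(1,\;2R+1,\;(2R+1)^2\bigr)
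\]
satisfies $0<|c\cdot w|<(2R+1)^3$ for all $w\in W$. Fix distinct primes $p,p'>(2R+1)^3$, put
\[
q=pp',\qquad K=100q^2|\D|,
\]
and fix a prime $b>2K^2$. Let $N$ be the least integer $N\ge n$ of the form
\[
N=b^2M,\qquad M=p^{\alpha}p'^{\beta},\qquad \alpha,\beta\ge2 .
\]
Since $\log p/\log p'$ is irrational, the ratios of consecutive integers of this form tend to $1$. Hence $N-n=o(n)$, and in particular $N-n\le M$.

Every modulus below is a product of the primes $p,p',b$. Nonzero entries of vectors in $W$ are therefore units. We identify subsets of $\Z_m^3$ with periodic subsets of $\Z^3$. Such a set is \textbf{toroidal} if it meets each coset of $\langle v\rangle$ exactly once, for every $v\in\D$.

\subsection*{The starting square}

Write $M=p_1\cdots p_h$ with each $p_i\in\{p,p'\}$. Expand a residue modulo $M$ as $u=\sum_i u_i\,p_1\cdots p_{i-1}$ with $0\le u_i<p_i$. Its \textbf{label} is
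\[
\pi(u)=(u_1,\dots,u_h)\in A:=\Z_{p_1}\times\dots\times\Z_{p_h}.
\]
The group $A$ has order $M$ and exponent $q$. Put
\[
\lambda(x)=c_1\pi(x_1)+c_2\pi(x_2)+c_3\pi(x_3),\qquad S=\{x\in\Z_M^3:\lambda(x)=0\}.
\]

\begin{lem}\label{product}
Let $w\in W$. Suppose that $U\subseteq\Z_m^3$, and a set $U_\kappa\subseteq\Z_{m'}^3$ for each $\kappa\in U$, all meet each coset of $\langle w\rangle$ exactly once. Take representatives $\kappa\in[m]^3$. Then
\[
\{\kappa+mX:\kappa\in U,\ X\in U_\kappa\}\subseteq\Z_{mm'}^3
\]
has the same property. In particular, $S$ has this property for every $w\in W$.
\end{lem}
\begin{proof}
Given $x$, there is a unique $t_0\in[m]$ for which $x+t_0w=\kappa+mX_0$ with $\kappa\in U$. There is then a unique $t_1$ modulo $m'$ with $X_0+t_1w\in U_\kappa$. So $t=t_0+mt_1$ is the unique solution modulo $mm'$.

For a prime $r\in\{p,p',b\}$, the set $\{x\in\Z_r^3:c\cdot x=0\}$ has the property, because $c\cdot w\not\equiv0 \pmod r$. The set $S$ is built from these sets one digit at a time.
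\end{proof}

We call the points of $S$ \textbf{classes}. The class of a cell with $\lambda=0$ is its reduction modulo $M$. The class of a line is the unique point of $S$ in the coset of $\langle v\rangle\le\Z_M^3$ to which the line reduces.

Choose a toroidal set $T_\kappa\subseteq\Z_{b^2}^3$ for each class $\kappa$, and let
\[
T=\{\kappa+MX:\kappa\in S,\ X\in T_\kappa\},\qquad T_0=T\cap[n]^3 .
\]
By Lemma \ref{product}, $T$ is toroidal modulo $N$. A line has at most $n\le N$ cells, so $T_0$ is a $\D$-configuration. Whether a cell or line of class $\kappa$ meets $T$ depends only on $T_\kappa$. A line containing no cell of the current configuration is \textbf{empty}.

To measure sparseness, define a \textbf{plane} to be a coset of $\langle v,v'\rangle$ in $\Z_M^3$, for distinct $v,v'\in\D$. Some $2\times2$ minor of $(v,v')$ is a unit. This gives the following facts.
\begin{itemize}
\item A plane has an equation $\nu\cdot x=\text{constant}$, with $\nu=v\times v'\in W$.
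\item Cosets of $\langle v\rangle$ and $\langle v'\rangle$ share at most one point.
\item A plane contains exactly $M$ classes, and a class lies in $O(1)$ planes.
\end{itemize}
A family of lines is \textbf{$\Delta$-bounded} if each plane contains the cosets of at most $\Delta$ of them.

A \textbf{sheet} with \textbf{offset} $t$ is the set of cells satisfying $x_i-x_j=t$, or the set satisfying $x_i+x_j=n-1+t$, for some $i<j$. Let $l$ be the third index. The sheet is a grid formed by $n-|t|$ axis lines in direction $e_l$ and $n$ face diagonals, one at each \textbf{height} $x_l$. A sheet is \textbf{central} if $|t|<bM$. An axis line is central if it lies in a central sheet; it can lie in at most two.

A diagonal is \textbf{short} if it has at most $n-bM$ cells. Face diagonals in noncentral sheets are short. So are diagonals whose direction has an entry of absolute value at least $2$. So, finally, is a diagonal in direction $(1,\pm1,\pm1)$ that passes through a cell whose two sheets for some pair $i<j$ are both noncentral.

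Our first task is to bound the damage done by cropping.

\begin{lem}\label{crop}
For every choice of the sets $T_\kappa$, the following hold for $T_0$.
\begin{enumerate}
\item The empty axis lines form an $O(N-n)$-bounded family.
\item There is an $O(N-n)$-bounded family of empty face diagonals, called \textbf{spares}, such that each central sheet has at least as many spares as empty axis lines.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be a plane with normal $\nu$ that is not of the form $x_j=\text{constant}$. Its intersection with $x_j=u$ is a coset of $\langle\nu\times e_j\rangle$, and $\nu\times e_j\in W$. This coset contains just one class. Hence
\begin{equation}\label{outside}
\text{at most $b^4(N-n)$ points $x\in T\cap[N]^3$ with $x_j\ge n$ reduce into $P$.}
\end{equation}
An empty axis line in direction $e_j$ extends to pass through a point of $T\cap[N]^3$ with $x_j\ge n$. So \eqref{outside} gives the first claim.

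Now take a central sheet, with indices $i,j,l$ as above, and read its equation modulo $N$. The points of $T$ satisfying that equation define a bijection between the $N$ values of $x_i$ and the $N$ values of $x_l$. Therefore as many of these points have $x_i<n\le x_l$ as have $x_l<n\le x_i$.

Each empty axis line of the sheet gives a point of the first kind. For each point of the second kind, the sheet's face diagonal at height $x_l$ is empty, and we declare it a spare. A point and a direction determine at most one spare, since central offsets are distinct modulo $N$. Applying \eqref{outside} to the coordinate $x_i$ finishes the proof.
\end{proof}

The next lemma explains why we allowed two free digits in base $b$. The first digit separates our demands from one another, and the second satisfies them individually.

\begin{lem}\label{flex}
Let $\mathcal C$ be a set of cells with $\lambda=0$ and distinct classes. Let $\mathcal L$ be a set of at most $K$ short diagonals. Suppose that, modulo $bM$, these diagonals give distinct cosets, none of which contains a cell of $\mathcal C$. Then the sets $T_\kappa$ can be chosen so that $\mathcal C\subseteq T$ and no diagonal in $\mathcal L$ meets $T$.
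\end{lem}
\begin{proof}
We treat each class $\kappa$ separately. Write the points of that class as $\kappa+MX$. The diagonals of class $\kappa$ give distinct affine lines in $\Z_b^3$. If $\mathcal C$ has a cell of class $\kappa$, it gives a point $X_0$ on none of these lines. Otherwise let $X_0$ be any point on none of them.

Choose $\omega\in\Z_b^3$ so that $\omega\cdot v\neq0$ for all $v\in\D$, and $\omega\cdot(X-X_0)\neq0$ whenever two of the affine lines meet at $X$. Each condition excludes a $1/b$ fraction of the vectors $\omega$, and there are at most $|\D|+K^2<b$ conditions. The set
\[
U=\{X:\omega\cdot(X-X_0)=0\}
\]
is toroidal. It meets our affine lines in distinct points, all different from $X_0$.

Apply Lemma \ref{product} to $U$, attaching a translate of $\{c\cdot x=0\}\subseteq\Z_b^3$ to each of its points. By choosing these translates, we may prescribe one point of $T$ above each point of $U$. Above $X_0$ we prescribe the cell of $\mathcal C$, if there is one.

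Consider a diagonal $\{x+tv:0\le t<\ell\}$ of class $\kappa$. It is short, so $\ell\le N-bM$. Some $t$ with $N-bM\le t<N$ puts $x+tv$ above the point of $U$ belonging to this diagonal, and we prescribe $x+tv$. Only one $t\in[N]$ has $x+tv\in T$, so the diagonal misses $T$.
\end{proof}

\subsection*{The four repairs}

A repair lists some cells to be \textbf{removed}, all having $\lambda=0$, and some cells to be \textbf{added}. These cells depend on integer parameters $r+hM$, with $r\in[M]$ and $h\in[b^2]$. The residues $r$ of the \textbf{main} parameters may be chosen freely, and they determine the residues of the \textbf{auxiliary} parameters. A choice of residues for the main parameters is an \textbf{option}. We will choose the \textbf{high parts} $h$ afterwards.

The first two types deal with a central axis line $e$. For ease of notation, suppose that $e$ consists of the cells $(a_1,a_2,*)$; the other two cases are symmetric.

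\medskip\noindent\textbf{Type 1.} Here $e$ lies in two central sheets. The main parameter is $z$, and we add $x=(a_1,a_2,z)$. We remove four cells with $\lambda=0$: one on each of the other two axis lines through $x$, and one on each of the face diagonals through $x$ in the two sheets. The position of each removed cell along its line is an auxiliary parameter.

\medskip\noindent\textbf{Type 2.} Here $e$ lies in exactly one central sheet, and we are also given a face diagonal $f$ of that sheet, at height $z_0$. The main parameter is $z$, and we add $x=(a_1,a_2,z)$. We remove a cell $g=(u_1,u_2,z)$ of the sheet with $\lambda(g)=0$, and we add $x'=(u_1,u_2,z_0)\in f$. For each of $x$ and $x'$, we also remove a cell with $\lambda=0$ from each of its axis lines in directions $e_1$ and $e_2$. The auxiliary parameters are $u_1$ and the positions of these last four cells along their lines.

\medskip In both types,
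\begin{equation}\label{central}
e\le\partial(\text{added cells})\le e+\partial(\text{removed cells}).
\end{equation}

The other two types are improper. Each is a signed sum of triangles on some given vertices, called \textbf{anchors}, and some \textbf{fresh} vertices, which are the main parameters.

\medskip\noindent\textbf{Type 3.} We are given anchors $u,u'$ in different parts. The signed sum is
\[
-\{u,w,w_1\}-\{u',w,w_2\},
\]
where $w$ lies in the third part and $w_1,w_2$ lie in the parts needed to form triangles.

\medskip\noindent\textbf{Type 4.} We are given a closed directed walk $v_0v_1\dots v_{m-1}$ with $m\le18$ and with no central edge. Necessarily $3\mid m$. We regard the $v_i$ as separate anchors even if some of them coincide. Take fresh vertices $w_i$ and $z_i$, with indices modulo $m$, and identify $z_0=z_3=\dots=z_{m-3}$. If $v_i$ lies in part $j$, then $w_i$ lies in part $j+2$ and $z_i$ in part $j+1$. The signed sum is
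\begin{align*}
&\sum_i\bigl(\{v_i,v_{i+1},w_i\}-\{w_{i-1},v_i,w_i\}\bigr)\\
{}+{}&\sum_i\bigl(\{w_i,w_{i+1},z_i\}-\{z_{i-1},w_i,z_i\}\bigr)
+\sum_{0\le k<m/3}\{z_{3k},z_{3k+1},z_{3k+2}\}.
\end{align*}
Under $\partial$, the three sums become
\[
\sum v_iv_{i+1}-\sum w_iw_{i+1},\qquad \sum w_iw_{i+1}-\sum z_iz_{i+1},\qquad \sum z_iz_{i+1}.
\]
Their total is exactly the given walk.

\medskip In Types 3 and 4 the positive triangles are added cells. Each negative triangle $y=(y_1,y_2,y_3)$ is cancelled inside a subsquare, as follows. Let $s=\lambda(y)$ and $y_j(0)=y_j$. For each $j$ and each nonzero $t\in\Z_q$, introduce an auxiliary vertex $y_j(t)$ in part $j$ with label $\pi(y_j)+ts$. For $a\in\Z_q^3$ put
\[
y(a)=\bigl(y_1(a_1),y_2(a_2),y_3(a_3)\bigr),\qquad\text{so that}\qquad \lambda(y(a))=(1+c\cdot a)\,s .
\]
The equations $c\cdot a=-1$ and $c\cdot a=0$ define two Latin squares on the same rows, columns and symbols. The second contains $y=y(0)$. We \textbf{remove} the cells $y(a)$ with $c\cdot a=-1$, and we \textbf{add} those with $c\cdot a=0$ and $a\ne0$. This contributes $-\partial y$ to $\partial(\text{added})-\partial(\text{removed})$. So it has the effect of subtracting $y$, although $y$ itself is never removed.

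The \textbf{wanted diagonals} of an option are all the diagonals through its added cells, except the face diagonals of the central sheets containing $e$ in Types 1 and 2. An option has at most $K$ listed cells and wanted diagonals in total. The \textbf{classes of an option} are the classes of its removed cells and wanted diagonals. They do not depend on the high parts.

\begin{lem}\label{proper}
For each repair, at least half of the options admit high parts with the following properties.
\begin{enumerate}
\item[(a)] Every listed cell is on the board and lies in no central sheet, apart from the sheets containing $e$ in which Types 1 and 2 explicitly place it.
\item[(b)] The removed cells have distinct classes.
\item[(c)] Modulo $bM$, the wanted diagonals give distinct cosets, none of which contains a removed cell.
\end{enumerate}
In particular, the wanted diagonals are short.
\end{lem}
\begin{proof}
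Property (b) depends only on the option, so we start with it.

\emph{Types 1 and 2.} As $z$ runs through $\Z_M$, the cell $x$ runs through the coset of $e$. In Type 2, $g$ runs through the classes of a plane, and so $x'$ runs through the coset of $f$. Two removed cells lying on different lines through $x$ share a class only if $\lambda(x)=0$. The same holds for $x'$. A cell removed on account of $x$ has height $z$, while one removed on account of $x'$ has height $z_0$. So (b) fails for at most three options.

\emph{Types 3 and 4.} Choose the option uniformly at random. There are at most $36$ negative triangles $y$, and each $\lambda(y)$ is uniform in $A$. With probability at least $1-36(p^{-2}+p'^{-2})>0.99$, every $\lambda(y)$ has order $q$. In that case the removed cells coming from any one $y$ have distinct classes.

Now take removed cells $y(a)$ and $y'(a')$ from different negative triangles. Each of $y,y'$ has at most one anchor, and they share at most one vertex. Moreover, if they share a vertex and both have anchors, then those anchors lie in different parts.

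The triple of labels of $y(a)$ is an affine function of the labels of the fresh vertices. A fresh vertex of $y$ in part $j$ has coefficient vector $e_j+c_ja$. Modulo $p$, this vanishes for at most one $j$.

Suppose that $y(a)$ and $y'(a')$ have the same coefficient vectors modulo $p$. Then neither triangle has two fresh vertices outside the other. So both have anchors, they share a fresh vertex $w$, and the remaining fresh vertex of each has coefficient zero. Let $w$ lie in part $k$, and let those remaining vertices lie in parts $j$ and $j'$. Then $j\neq j'$. The two coefficients of $w$ are
\[
e_k-(c_k/c_j)e_j\qquad\text{and}\qquad e_k-(c_k/c_{j'})e_{j'},
\]
which are different. This is a contradiction.

The same argument applies modulo $p'$. Hence the two cells share a class with probability at most $1/M$. For large $n$, then, (b) holds for at least half of the options.

\emph{The high parts.} Fix an option and choose all high parts independently and uniformly from $[b^2]$. A listed cell falls off the board with probability at most $3/b$. Here we use $N-n\le M$, together with the fact that central offsets are smaller than $bM$.

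Each listed cell has six offsets. Some are fixed by the data of the repair, and those comply with (a) by hypothesis. Each of the others changes by $\pm M$ or $\pm2M$ when a suitable high part increases by one, so it is central with probability at most $2/b$.

For (c), take an added cell, a wanted diagonal through it in direction $v$, and a second listed cell. We claim that some parameter moves the difference of the two cells in a direction $w\in\D$ with $w\ne v$.
\begin{itemize}
\item In Types 3 and 4, some vertex that is not an anchor belongs to exactly one of the two cells. It moves the difference along an axis.
\item In Types 1 and 2, a removed cell other than $g$ has a parameter of its own. This moves it along an axis, or along a face diagonal of a central sheet containing $e$. Neither is a wanted direction.
\item In Type 2, the parameter $u_1$ moves $g-x$ along the sheet's face diagonal. The parameter $z$ moves $x-x'$ and $g-x'$ along $e_3$.
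\end{itemize}
Some minor of $(v,w)$ is a unit modulo $b$. So, once the other parameters are fixed, at most one value of this high part modulo $b$ puts the difference in $\langle v\rangle$ modulo $bM$.

Altogether, (a) or (c) fails with probability at most $(15K+K^2)/b<1$. The last assertion of the lemma follows from (a) and our list of short diagonals.
\end{proof}

Call the options supplied by Lemma \ref{proper} \textbf{proper}, and fix suitable high parts for each of them. These choices do not depend on $T$.

Next we check that repairs make only light demands on each class. A family of repairs of one type is \textbf{$\Delta$-bounded} if there is a $\Delta$-bounded family $\mathcal E$ of lines such that the following hold.
\begin{itemize}
\item In Types 1 and 2, the given lines $e,f$ belong to $\mathcal E$, and none is used twice.
\item In Type 3, no vertex is an anchor more often than its outdegree among the axis lines in $\mathcal E$.
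\item In Type 4, the edges of the given walks belong to $\mathcal E$, and none is used twice.
\end{itemize}

\begin{lem}\label{spread}
Fix a class $\kappa$. For a repair $J$, let $\mu_J(\kappa)$ be the fraction of its options that have $\kappa$ among their classes. Then $\mu_J(\kappa)\le K/M$. For a $\Delta$-bounded family of repairs,
\[
\sum_J\mu_J(\kappa)=O(\Delta/M).
\]
\end{lem}
\begin{proof}
We consider separately each of the at most $K$ positions in the list of classes. There are two kinds.

In the first kind, the class is that of the line in a fixed direction $v$ through a cell which runs uniformly along the coset of a given line $\ell\in\mathcal E$, and $v$ is not the direction of $\ell$. This covers every position in Types 1 and 2, where $\ell$ is $e$ or $f$. It also covers the triangles $\{v_i,v_{i+1},w_i\}$ in Type 4. The class is then uniform among the $M$ classes of a plane containing $\ell$. Since $\kappa$ lies in $O(1)$ planes, each containing at most $\Delta$ members of $\mathcal E$, these positions contribute $O(\Delta/M)$ to the sum.

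In the second kind, the class is determined by a triangle $y$ with at most one anchor. We claim that exactly $M$ residues $y\in\Z_M^3$ give the class $\kappa$. In terms of labels, the relevant cell is $y+a\lambda(y)$, where $a=0$ for a positive triangle.
\begin{itemize}
\item If $c\cdot a=-1$, this map is a projection of $A^3$ onto the kernel of $\lambda$, and so it is $M$-to-one.
\item If $c\cdot a=0$, the map is a bijection. Exactly $M$ residues lie on the coset of $\langle v\rangle$ through $\kappa$.
\end{itemize}
This proves the claim. At least two vertices of $y$ are uniform, so the position equals $\kappa$ with probability at most $1/M$. This completes the proof that $\mu_J(\kappa)\le K/M$.

The edges at vertices of part $j$ with residue $u$ lie in the plane $x_j=u$. So at most $\Delta$ anchors lie in a given part and have a given residue, and there are at most $3M\Delta$ repairs. Triangles without anchors therefore contribute
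\[
O(M\Delta)\cdot M/M^3=O(\Delta/M).
\]
For triangles with one anchor, fix its part, the vector $a$, and the direction $v$ if there is one. This can be done in $O(1)$ ways. Let $m_u$ count those of the $M$ residues above whose anchor coordinate is $u$. The contribution is
\[
\sum_u O(\Delta)\,m_u/M^2=O(\Delta/M).\qedhere
\]
\end{proof}

\subsection*{Choosing the repairs}

We now choose the starting square at random. We also give some classes a color from $\{1,2,3,4\}$, so that different rounds cannot interfere. An option for a repair of Type $i$ is \textbf{good} if
\begin{itemize}
\item it is proper,
\item its removed cells belong to $T_0$,
\item its wanted diagonals miss $T_0$, and
\item all of its classes have color $i$.
\end{itemize}
Let $\tau$ be the number of toroidal subsets of $\Z_{b^2}^3$, which is a constant.

\begin{lem}\label{random}
Fix $\theta_1,\dots,\theta_4>0$ with sum at most $1$, and put $\gamma_i=\frac14(\theta_i/\tau)^K$. For large $n$, the sets $T_\kappa$ and the colors can be chosen so that both of the following hold.
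\begin{enumerate}
\item For every possible repair of Type $i$, at least a $\gamma_i$ fraction of its options are good.
\item Every plane contains at most $2\theta_iM$ classes of color $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Independently for each class $\kappa$, choose $T_\kappa$ uniformly at random and assign color $i$ with probability $\theta_i$. The second property fails with probability $e^{-\Omega(M)}$, by the Chernoff bound and a union bound over the $O(M)$ planes.

Fix a repair of Type $i$ with $H$ options. Whether a proper option is good depends only on the choices made at its classes, of which there are at most $K$. By Lemma \ref{flex}, at least one choice of the corresponding sets $T_\kappa$ meets its demands. So it is good with probability at least $(\theta_i/\tau)^K$, and the expected number of good options is at least $2\gamma_iH$.

We use McDiarmid's inequality \cite{McD}. It states that if a function of independent variables changes by at most $d_\kappa$ when the variable $\kappa$ changes, then it falls at least $t$ below its mean with probability at most $\exp(-2t^2/\sum d_\kappa^2)$. Here we may take $d_\kappa=H\mu_J(\kappa)$. Lemma \ref{spread} gives $d_\kappa\le KH/M$, and clearly $\sum d_\kappa\le KH$. Hence there are fewer than $\gamma_iH$ good options with probability at most $\exp(-2\gamma_i^2M/K^2)$. There are only $n^{O(1)}$ possible repairs, so a union bound completes the proof.
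\end{proof}

\begin{lem}\label{select}
There is a constant $\eta>0$, depending only on $\D$, with the following property. In the setting of Lemma \ref{random}, every $\eta\gamma_iM$-bounded family of repairs of Type $i$ has a choice of good options whose sets of classes are pairwise disjoint.
\end{lem}
\begin{proof}
Choose a good option for each repair, uniformly and independently. By Lemmas \ref{spread} and \ref{random}, the expected number of chosen options using any given class is $O(\eta)$. Take $\eta$ small enough that this is at most $1/(8K)$.

For each pair of good options that belong to different repairs and share a class, consider the bad event that both are chosen. The bad events involving any one repair have total probability at most $K\cdot\frac1{8K}=\frac18$. Each bad event therefore has probability at most $\frac18$. It is mutually independent of all the others, except for a collection with total probability at most $\frac14$. These are the hypotheses of the asymmetric local lemma \cite{MR}, which concludes that with positive probability no bad event occurs.
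\end{proof}

It remains to put the pieces together.

\begin{thm}\label{main}
For every finite set $\D$ of directions there is an $n_0$ such that, for all $n\ge n_0$, the board $[n]^3$ contains a $\D$-configuration that meets every axis line exactly once.
\end{thm}
\begin{proof}
Put $\theta_4=\frac12$. Choose $\theta_3$, then $\theta_2$, then $\theta_1$, so that each $\theta_{i-1}$ is sufficiently small in terms of $\gamma_i$. Take $T$ and the colors from Lemma \ref{random}, and start with the configuration $T_0$. In Round $i$ we perform a family of repairs of Type $i$, using Lemma \ref{select} to choose the options. Two things must be checked for every round.

\emph{The family is sufficiently sparse.} An axis line that is empty before Round $i$ was either empty in $T_0$ or passes through a removed cell of color less than $i$. A plane contains at most $2\theta_jM$ classes of color $j$, and each class accounts for at most $b^4$ cells of $T_0$. By Lemma \ref{crop}, the empty axis lines and the spares together are $\Delta_i$-bounded, where
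\[
\Delta_i=O(N-n)+O\Bigl(\sum_{j<i}\theta_jM\Bigr)\le\eta\gamma_iM .
\]
Each family of repairs below is $\Delta_i$-bounded, with these lines as $\mathcal E$. So Lemma \ref{select} applies.

\emph{The result is a $\D$-configuration.} Options chosen in different rounds have different colors. Hence all the chosen options, over all rounds, have disjoint sets of classes. By Lemma \ref{proper}, the removed cells are distinct members of $T_0$. Likewise, the wanted diagonals are distinct and miss $T_0$.

The only other diagonals through added cells are face diagonals of central sheets. These are not short, so they are never wanted. Each of them is either a spare, used once, or passes through a cell of $T_0$ that the same repair removes. Thus no diagonal ever contains two cells. The same is true of axis lines, by \eqref{central} and by our computations of $\partial$ in Types 3 and 4.

\medskip\noindent\textbf{Round 1.} Perform a repair of Type 1 for each empty axis line that lies in two central sheets. In each of these two sheets, the repair fills that line and empties one other. By Lemma \ref{proper}(a), the newly emptied line lies in no other central sheet, and no other central axis line is affected. So every central sheet keeps its number of empty axis lines, and each such line now lies in just one central sheet.

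\medskip\noindent\textbf{Round 2.} By Lemma \ref{crop}, we can assign to each empty central axis line $e$ its own spare $f$ in the same sheet. Perform the repair of Type 2 for each pair $(e,f)$. It fills $e$, and the central axis line through the removed cell $g$ is refilled by $x'$. All other axis lines that it affects are noncentral. No central axis line is now empty, and by Lemma \ref{proper}(a) the remaining rounds will not empty one.

\medskip\noindent\textbf{Round 3.} Consider the directed graph of empty axis lines. If a vertex lies in $k$ cells of the configuration, then its indegree and outdegree are both $n-k$. The graph therefore decomposes into closed directed trails.

For each trail $v_0v_1\dots v_{m-1}$ and each $i\ge1$ with $6i+1<m$, put $u_i=v_{3i}$ and $u_i'=v_{m-1-3i}$. These vertices lie in different parts, since $3\mid m$. Perform a repair of Type 3 with anchors $u_i,u_i'$. It empties the six edges of two directed triangles with a common vertex. Those edges split into a directed trail from $u_i$ to $u_i'$ and a directed trail from $u_i'$ to $u_i$, each of length at most $5$.

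These new trails cut the original one into pieces, like the rungs of a ladder.
\begin{itemize}
\item The first piece follows the original trail from $u_1'$ through $v_0$ to $u_1$, and then crosses to $u_1'$.
\item A middle piece follows the trail from $u_i$ to $u_{i+1}$, crosses to $u_{i+1}'$, follows the trail to $u_i'$, and crosses back to $u_i$.
\item For the largest $i$, the last piece follows the trail from $u_i$ to $u_i'$ and crosses back.
\end{itemize}
Each piece has length at most $16$, and a trail that receives no cuts has length at most $6$. So the empty axis lines are now partitioned into closed directed trails of length at most $18$, with no central edge.

\medskip\noindent\textbf{Round 4.} Perform a repair of Type 4 for each of these trails. It fills the edges of the trail and leaves the number of cells on every other axis line unchanged. Every axis line now contains exactly one cell.
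\end{proof}

\begin{cor}\label{cube}
For all large $n$, the maximum number of nonattacking queens on the $n\times n\times n$ board is $n^2$.
\end{cor}

\begin{cor}\label{color}
For all large $n$, the $n\times n$ queen graph has chromatic number $n$.
\end{cor}

\begin{proof}
For the first corollary, apply Theorem \ref{main} to the queen directions. For the second, color $(x_1,x_2)$ with the unique $x_3$ for which $(x_1,x_2,x_3)$ belongs to the resulting queen square. Two adjacent vertices of the same color would give two attacking queens in the layer at height $x_3$. So $\chi(Q_n)\le n$, and a row shows that $\chi(Q_n)\ge n$.
\end{proof}

The same argument colors the board with $n$ colors for any chess piece that moves along the rows, the columns, and a fixed finite set of further slopes.

\section{Future Directions}

The most natural remaining problem is to close the gap between our $n_0$ and the expected threshold $n\ge11$ for $\chi(Q_n)=n$. Our constants are poor mainly because Lemma \ref{flex} provides only one way of meeting each list of demands. It would also be interesting to find the smallest order that has a queen square and is not coprime to $210$.

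We expect that $n^{d-1}$ nonattacking queens fit on $[n]^d$ for every fixed $d$ and all large $n$, but we have not proved this. The starting square and its subsquare trades exist in every dimension. The difficulty is that, for $d\ge4$, a central sheet must itself contain an almost full Latin structure of lower dimension, and different sheets overlap.

Finally, one can ask the completion question that motivated improper trades in \cite{Bar}. Is there an $\epsilon>0$ such that, for large $n$, every set of nonattacking queens with at most $\epsilon n$ members in each plane spanned by two queen directions extends to a queen square?

\begin{thebibliography}{99}
\bibitem{CH} A. Chetwynd and R. H\"aggkvist, Completing partial $n\times n$ Latin squares where each row, column and symbol is used at most $cn$ times, report, University of Stockholm.
\end{thebibliography}

\end{document}
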